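\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,bm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lX}{\widehat{X}}
\newcommand{\lE}{\widehat{E}}
\newcommand{\lD}{\widehat{D}}
\newcommand{\lh}{\widehat{h}}
\newcommand{\lH}{\widehat{H}}
\newcommand{\lk}{\widehat{\kappa}}
\newcommand{\lnabla}{\widehat{\nabla}}
\newcommand{\Dn}{\widehat{D}^{\mathrm{naive}}}
\newcommand{\Dc}{D_a^{\mathrm{cmb}}}
\newcommand{\Hc}{H_a^{\mathrm{cmb}}}
\newcommand{\sfl}{\mathrm{sf}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

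\title[The lattice APS index from positivity]
{The lattice Atiyah--Patodi--Singer index\\ from positivity of the Wilson term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Aoki, Fujita, Fukaya, Furuta, Matsuo,
Onogi and Yamaguchi that the lattice and continuum domain-wall fermion Dirac
operators on a flat torus have the same spectral flow at small lattice spacing.
The key idea is that positivity of the Wilson term, together with one duality
step, can replace both the lattice elliptic estimate and the compactness
argument. The proof gives an explicit bound on the lattice spacing in terms of
the mass and the spectral gap, and it also covers the mod-two index.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In lattice gauge theory a Dirac operator is replaced by a finite matrix, and it
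is not obvious that the index survives this replacement. For the Atiyah--Singer
index on a flat torus several proofs are known. Adams \cite{Adams} computed the
continuum limit of the index density of the overlap operator, Yamashita
\cite{Yamashita} used deformation quantization, and Kubota \cite{Kubota} used
higher index theory. Aoki, Fukaya, Furuta, Matsuo, Onogi and Yamaguchi \cite{AS}
compared the spectral flows of the massive Wilson and continuum Dirac operators
directly.

The last approach extends to domains with boundary. In the continuum, the
Atiyah--Patodi--Singer (APS) index of a domain is the spectral flow of a Dirac
operator whose mass term changes sign across the boundary \cite{DW}. The main
theorem of Aoki, Fujita, Fukaya, Furuta, Matsuo, Onogi and Yamaguchi \cite{APS}
states that the Wilson Dirac operator reproduces this spectral flow on a fine
lattice. They couple the lattice and continuum operators through a finite element
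interpolator $\iota$, and show that the combined operator is invertible along a
certain path. The proof has two substantial analytic ingredients.
\begin{itemize}
\item An elliptic estimate for the Wilson Dirac operator, uniform in the lattice
spacing $a$. It is imported from \cite[Theorem 4.7]{AS}, along with four
propositions on $\iota$.
\item A compactness argument, which extracts a continuum limit from a
hypothetical sequence of zero modes. It gives no information on how small $a$
must be.
\end{itemize}
Furuta and Matsuo \cite{FM} recently simplified this scheme for ``mesoscopic''
operators with constant mass. These act on the continuum Hilbert space, so that no
interpolator is needed, but the proof still uses a uniform elliptic estimate and a
Rellich-type theorem. For lattice Dirac operators on $\R^d$ without a gauge field,
norm resolvent convergence has been proved by Fourier analysis
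\cite{CGJ,Nakamura}.

In this paper we remove both ingredients, as follows.
\begin{itemize}
\item We never show that a low mode $\phi$ of the Wilson Dirac operator $\lD$ has
bounded difference quotients. Positivity of the Wilson term shows in one line that
they are $O(a^{-1/2})$. This is enough, because they enter the discretization
error with a factor $a$ once the error is paired with a continuum section of class
$L^2_1$.
\item We take no limit. We pair the zero mode equation with the solution of one
continuum equation, and obtain an inequality
$\norm{\Psi}^2\le \mathrm{const}\cdot\sqrt a\,\norm{\Psi}^2$ for the interpolated
zero mode $\Psi$. All the regularity that is needed comes from the continuum
operator.
\end{itemize}

The combined operator, the interpolator, the path, and the use of the continuum
operator $L$ of Section~\ref{sec:proof} are due to \cite{AS,APS}. Positivity of
the Wilson term is a standard fact. Our way of using it is borrowed from numerical
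analysis, where the dissipation of an upwind scheme yields error bounds of order
$a^{1/2}$ \cite{JP,VV}. The duality step is modelled on the Aubin--Nitsche
argument, as used by Schatz \cite{Schatz} for indefinite problems. The
contribution of this paper is to observe that these two devices suffice for the
lattice index theorem.

We prove both parts of the main theorem of \cite{APS}: the invertibility of the
combined operator (Theorem~\ref{thm:inv}) and the equality of the spectral flows
(Theorem~\ref{thm:sf}). The operators and the interpolator are the same as there,
and the domain wall is any smooth separating hypersurface. No lemma of
\cite{AS,APS} is used. Our inputs are the Poincar\'e inequality on a cube, the
standard properties of the continuum Dirac operator, and the homotopy invariance
of spectral flow, so no $K$-theory of unbounded operators has to be developed. The
identification of the \emph{continuum} spectral flow with the APS index is a
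separate theorem, which we neither reprove nor use in these proofs.

Section~\ref{sec:operators} introduces the operators and the positivity estimate.
Section~\ref{sec:interpolation} treats the interpolator.
Section~\ref{sec:DW} recalls domain-wall operators and spectral flow.
The main theorem is stated and proved in Section~\ref{sec:main}, and its mod-two
version in Section~\ref{sec:mod2}.

\section{Dirac operators on a torus and on its lattice}\label{sec:operators}

\subsection{The continuum operator}\label{sec:continuum}

Let $X=(\R/\Z)^d$ be the flat torus, and let $\bm e_1,\dots,\bm e_d$ be the
standard basis of $\R^d$. Let $E\to X$ be a $\Z_2$-graded Clifford module bundle
with a Clifford connection. That is, $E$ is a Hermitian vector bundle with a
unitary connection $\nabla$ and parallel endomorphisms
$\sigma_1,\dots,\sigma_d,\gamma$ such that
\[
\sigma_j^*=-\sigma_j,\quad \{\sigma_i,\sigma_j\}=-2\delta_{ij},\quad
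\gamma^*=\gamma,\quad \gamma^2=1,\quad \{\gamma,\sigma_j\}=0 .
\]
The parity of $d$ will play no role. We write $\norm{\cdot}$ for the $L^2$ norm and
$\norm{\chi}_1^2=\norm{\chi}^2+\norm{\nabla\chi}^2$ for the $L^2_1$ norm. The
letter $C$ denotes positive constants that depend only on these data and on the
hypersurface $Y$ of Section~\ref{sec:DW}. In particular, they do not depend on the
lattice spacing or the mass.

The Dirac operator $D=\sum_j\sigma_j\nabla_j$ is selfadjoint on $L^2(E)$, with
domain $L^2_1(E)$ and compact resolvent. By the Weitzenb\"ock formula,
\begin{equation}\label{eq:garding}
\norm{\chi}_1\le C(\norm{D\chi}+\norm{\chi}).
\end{equation}

\subsection{The Wilson Dirac operator}

Let $a=1/N\le a_0:=1/(8\sqrt d)$ with $N$ an integer. Set $\lX=(a\Z/\Z)^d$ and
$\lE=E|_{\lX}$. The space $\Gamma(\lE)$ of lattice sections has the norm
$\norm{\phi}^2=a^d\sum_{z\in\lX}|\phi(z)|^2$. For $z\in\lX$ let
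$Q_z=z+[-a,a]^d$. These cubes have diameter at most $1/4$, and almost every point
of $X$ lies in exactly $2^d$ of them.

Let $U_{x,y}\colon E_y\to E_x$ be the parallel transport along the shortest
segment. It is unitary and commutes with $\sigma_j$ and $\gamma$. If $x,y,z$ lie in
one of the cubes, then
\begin{equation}\label{eq:U}
|\nabla_x U_{x,z}|\le Ca,\qquad |U_{x,y}U_{y,z}-U_{x,z}|\le Ca^2 .
\end{equation}
Indeed, the covariant derivative $\nabla_xU_{x,z}$ is smooth in $(x,z)$ and
vanishes at $x=z$, which gives the first bound. Integrating it along the segment
from $y$ to $x$ gives the second.

Let $e$ run over the $2d$ vectors $\pm\bm e_j$, and put
$\sigma_{\pm\bm e_j}=\pm\sigma_j$. Define
\[
(T_e\phi)(z)=U_{z,z+ae}\,\phi(z+ae),\qquad \lnabla_e=\frac{T_e-1}{a}.
\]
The shift $T_e$ is unitary, with inverse $T_{-e}$. The naive Dirac operator, the
Wilson term and the Wilson Dirac operator are
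\[
\Dn=\frac12\sum_e\sigma_e\lnabla_e,\qquad
W=\frac a2\sum_{j=1}^d\lnabla_{\bm e_j}\lnabla_{\bm e_j}^*
 =-\frac12\sum_e\lnabla_e,\qquad
\lD=\Dn+\gamma W .
\]
All three are selfadjoint. Since $\nabla_{-e}=-\nabla_e$, the lattice and continuum
operators are given by the same formula:
\begin{equation}\label{eq:same}
\lD=\frac12\sum_e(\sigma_e-\gamma)\lnabla_e,\qquad
D=\frac12\sum_e(\sigma_e-\gamma)\nabla_e .
\end{equation}

The following lemma is our substitute for the lattice elliptic estimate.

\begin{lemma}\label{lem:positive}
For every $e$ and every $\phi\in\Gamma(\lE)$,
\[
a\norm{\lnabla_e\phi}\le\sqrt a\,\bigl(\norm{\phi}+\norm{\lD\phi}\bigr).
\]
\end{lemma}

\begin{proof}
We have $\norm{\lnabla_e\phi}=\norm{\lnabla_{-e}\phi}$ and
$\lnabla_e^*=\lnabla_{-e}$. Since $\gamma\Dn$ is skewadjoint,
\begin{equation}\label{eq:positive}
\frac a2\norm{\lnabla_e\phi}^2\le\ip{\phi}{W\phi}
=\operatorname{Re}\ip{\gamma\phi}{\lD\phi}\le\norm{\phi}\,\norm{\lD\phi}.
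\end{equation}
Multiply by $2a$ and take square roots.
\end{proof}

\section{Passing from the lattice to the continuum}\label{sec:interpolation}

\subsection{The interpolator}

By a \emph{weight} we mean a measurable function $g\colon\R^d\to[0,1]$ with
integral $1$ and support in $[-1,1]^d$. A weight defines a map
$\iota_g\colon\Gamma(\lE)\to L^2(E)$, which together with its adjoint is given by
\begin{align*}
(\iota_g\phi)(x)&=\sum_{z\in\lX}g\Bigl(\frac{x-z}a\Bigr)U_{x,z}\phi(z),\\
(\iota_g^*\chi)(z)&=a^{-d}\int_{Q_z}g\Bigl(\frac{x-z}a\Bigr)U_{z,x}\chi(x)\,dx .
\end{align*}
The finite element interpolator of \cite{AS,APS} is $\iota:=\iota_\rho$, where
\[
\rho(y)=\prod_{k=1}^d\max\{0,1-|y_k|\}.
\]
Note that $\sum_{n\in\Z^d}\rho(y-n)=1$. The section $\iota\phi$ is Lipschitz, so it
belongs to $L^2_1(E)$.

\subsection{Estimates}

\begin{lemma}\label{lem:norm}
There is $c_0>0$, depending only on $d$, such that
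$c_0\norm{\phi}\le\norm{\iota\phi}\le\norm{\phi}$ for all $\phi\in\Gamma(\lE)$.
\end{lemma}

\begin{proof}
For $y\in[-\frac12,\frac12]^d$ define a lattice section by
$\phi_y(z)=U_{z,z+ay}(\iota\phi)(z+ay)$. Then
$\norm{\iota\phi}^2=\int\norm{\phi_y}^2dy$. Moreover
$\phi_y=\sum_n\rho(y-n)V_n\phi$, where
\[
(V_n\phi)(z)=U_{z,z+ay}U_{z+ay,z+an}\,\phi(z+an).
\]
This is a convex combination of unitary operators, in which $V_0$ has coefficient
$\rho(y)$. Hence $(2\rho(y)-1)\norm{\phi}\le\norm{\phi_y}\le\norm{\phi}$, and we can
take $c_0^2=\int\max\{0,2\rho(y)-1\}^2dy$.
\end{proof}

\begin{lemma}\label{lem:poincare}
For every weight $g$ and every $\chi\in L^2_1(E)$,
\[
\norm{\iota_g^*\chi-\iota^*\chi}\le Ca\norm{\chi}_1,\qquad
\norm{\chi-\iota\iota^*\chi}\le Ca\norm{\chi}_1 .
\]
\end{lemma}

\begin{proof}
Define $f_z\colon Q_z\to E_z$ by $f_z(x)=U_{z,x}\chi(x)$, and let $\bar\chi(z)$ be
its mean value. Put $r_z=|f_z-\bar\chi(z)|$ on $Q_z$ and $r_z=0$ elsewhere. By
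\eqref{eq:U} we have $|df_z|\le C(|\nabla\chi|+|\chi|)$. The Poincar\'e inequality
on the cubes $Q_z$ therefore gives
\[
\sum_z\norm{r_z}^2\le Ca^2\norm{\chi}_1^2 .
\]
Since $g$ has integral $1$, and since the translates of $\rho$ sum to $1$,
\[
a^d\bigl|(\iota_g^*\chi-\bar\chi)(z)\bigr|^2
\le a^{-d}\Bigl(\int_{Q_z} r_z\Bigr)^2\le 2^d\norm{r_z}^2,\qquad
|\chi-\iota\bar\chi|^2\le\sum_z r_z^2 .
\]
Thus $\norm{\iota_g^*\chi-\bar\chi}$ and $\norm{\chi-\iota\bar\chi}$ are at most
$Ca\norm{\chi}_1$. The case $g=\rho$ is included, so both claims follow from the
triangle inequality and $\norm{\iota}\le1$.
\end{proof}

\begin{proposition}\label{prop:dirac}
For all $\chi\in L^2_1(E)$ and $\phi\in\Gamma(\lE)$,
\[
\bigl|\ip{\chi}{(D\iota-\iota\lD)\phi}\bigr|
\le C\sqrt a\,\norm{\chi}_1\bigl(\norm{\phi}+\norm{\lD\phi}\bigr).
\]
\end{proposition}

\begin{proof}
Fix $e=\pm\bm e_j$ and consider the weight
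\[
\beta(y)=\mathbf 1_{[0,1)}(y\cdot e)\prod_{k\ne j}\max\{0,1-|y_k|\}.
\]
It satisfies $\partial_e\rho(y)=\beta(y+e)-\beta(y)$ almost everywhere.
Differentiating $\iota\phi$ and shifting $z$ by $ae$ in the terms containing
$\beta(\,\cdot+e)$, we obtain
\begin{align*}
(\nabla_e\iota\phi)(x)
={}&\sum_z\beta\Bigl(\frac{x-z}a\Bigr)
\frac{U_{x,z+ae}\,\phi(z+ae)-U_{x,z}\,\phi(z)}{a}\\
&+\sum_z\rho\Bigl(\frac{x-z}a\Bigr)(\nabla_eU_{x,z})\phi(z).
\end{align*}
If $U_{x,z+ae}$ is replaced by $U_{x,z}U_{z,z+ae}$, the first sum becomes
$(\iota_\beta\lnabla_e\phi)(x)$. By \eqref{eq:U}, the remainder
$R=\nabla_e\iota\phi-\iota_\beta\lnabla_e\phi$ therefore satisfies
\[
|R(x)|\le Ca\sum_{z:\,x\in Q_z}\bigl(|\phi(z)|+|\phi(z+ae)|\bigr),
\]
so that $\norm{R}\le Ca\norm{\phi}$. By Lemma~\ref{lem:poincare},
\begin{align*}
\bigl|\ip{\chi}{(\nabla_e\iota-\iota\lnabla_e)\phi}\bigr|
&=\bigl|\ip{\chi}{R}+\ip{\iota_\beta^*\chi-\iota^*\chi}{\lnabla_e\phi}\bigr|\\
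&\le C\norm{\chi}_1\bigl(a\norm{\phi}+a\norm{\lnabla_e\phi}\bigr).
\end{align*}
The endomorphism $\sigma_e-\gamma$ is parallel, so it commutes with $\iota$ and its
adjoint is bounded on $L^2_1(E)$. Replace $\chi$ by $(\sigma_e-\gamma)^*\chi$, sum
over $e$ using \eqref{eq:same}, and apply Lemma~\ref{lem:positive}.
\end{proof}

\section{Domain-wall operators and spectral flow}\label{sec:DW}

\subsection{Domain-wall fermion Dirac operators}

Let $Y\subset X$ be a closed smooth hypersurface that divides $X$ into two compact
manifolds $X_+$ and $X_-$ with boundary $Y$. Let $\kappa\colon X\to[-1,1]$ be equal
to $\pm1$ on $X_\pm\setminus Y$; its values on $Y$ are arbitrary. For
$t\in I=[-1,1]$ and $m>0$ set
\[
\kappa_t=\frac{1+t}2\,\kappa-\frac{1-t}2,\qquad \lk_t=\kappa_t|_{\lX},
\]
\[
h_t=D-m\kappa_t\gamma,\qquad \lh_t=\lD-m\lk_t\gamma .
\]
Since $h_{-1}^2=D^2+m^2$, the operator $h_{-1}$ is invertible. As in \cite{APS}, we
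\emph{assume that $h_1=D-m\kappa\gamma$ is invertible}. We put
\[
\delta=\min\bigl\{1,\ m,\ \norm{h_1^{-1}}^{-1}\bigr\}.
\]

\subsection{Spectral flow}\label{sec:sf}

Every family of operators below is a norm-continuous, bounded, selfadjoint
perturbation of one selfadjoint operator with compact resolvent. Such a family
consists of Fredholm operators and is Riesz continuous
\cite[Proposition 2.2]{Lesch}. The spectral flow $\sfl[A_t]$ of a path with
invertible endpoints is the net number of eigenvalues that pass from positive to
negative. It gives the identification $K^1(I,\partial I)\cong\Z$ used in
\cite{APS}, and the choice of sign does not affect Theorem~\ref{thm:sf}. We need
the following standard properties \cite{BLP,Lesch}.
\begin{enumerate}
\item[(S1)] It is invariant under homotopies that fix the endpoints.
\item[(S2)] It vanishes on paths of invertible operators.
\item[(S3)] It is additive under direct sums, and $\sfl[-A_t]=-\sfl[A_t]$.
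\end{enumerate}

The link with the APS index is the following. Suppose that the geometry is a
product near $Y$ and that the boundary operator is invertible. Then, for all large
$m$, the operator $h_1$ is invertible and $\sfl[h_t]$ is the APS index of $D$ on
$X_+$ \cite{DW}. For this form of the statement, and for its extension to
non-product collars, see \cite[Section 4.4]{APS}. We make no assumption on the
collar below.

\section{Main theorem}\label{sec:main}

\subsection{The mass term}

\begin{proposition}\label{prop:wall}
For all $t\in I$, $\chi\in L^2_1(E)$ and $\phi\in\Gamma(\lE)$,
\[
\bigl|\ip{\chi}{(h_t\iota-\iota\lh_t)\phi}\bigr|
\le C\sqrt a\,\norm{\chi}_1\bigl((1+m)\norm{\phi}+\norm{\lh_t\phi}\bigr).
\]
\end{proposition}

\begin{proof}
Let $N_r$ be the closed $r$-neighbourhood of $Y$. We first recall that
\begin{equation}\label{eq:trace}
\int_{N_r}|\chi|^2\,dx\le Cr\norm{\chi}_1^2\qquad(r>0).
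\end{equation}
To see this, take $\chi$ smooth and fix a tubular neighbourhood
$Y\times[-r_0,r_0]$ with normal coordinate $u$. On each normal segment
$\bigl|\partial_u|\chi|^2\bigr|\le|\chi|^2+|\nabla\chi|^2$, and hence
$\sup_u|\chi|^2\le C\int(|\chi|^2+|\nabla\chi|^2)\,du$. Integration over
$Y\times[-r,r]$ proves \eqref{eq:trace} for $r\le r_0$. The case $r>r_0$ is trivial.

The function $\kappa_t$ is constant on every cube $Q_z$ that misses $Y$. Therefore
$(\kappa_t\iota-\iota\lk_t)\gamma\phi$ vanishes outside $N_{2\sqrt d\,a}$. Its norm
is at most $2\norm{\phi}$, because $|\kappa_t|\le1$ and $\norm{\iota}\le 1$. By
\eqref{eq:trace},
\[
\bigl|\ip{\chi}{(\kappa_t\iota-\iota\lk_t)\gamma\phi}\bigr|
\le C\sqrt a\,\norm{\chi}_1\norm{\phi}.
\]
Combine this with Proposition~\ref{prop:dirac} and
$\norm{\lD\phi}\le\norm{\lh_t\phi}+m\norm{\phi}$.
\end{proof}

\subsection{Statement and consequences}

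For $(t,s)\in I\times[0,1]$, the combined operator of \cite{APS} is
\[
\Dc(m,t,s)=\begin{pmatrix}h_t&s\iota\\ s\iota^*&-\lh_t\end{pmatrix}
\quad\text{on }L^2(E)\oplus\Gamma(\lE).
\]
Let $P$ be the staple-shaped path formed by the three sides $t=-1$, $s=1$ and $t=1$
of this rectangle.

\begin{theorem}\label{thm:inv}
There is a constant $c>0$, depending only on $Y$ and the data of
Section~\ref{sec:continuum}, with the following property. Let $m>0$ be any mass for
which $D-m\kappa\gamma$ is invertible, and let
\[
a=\frac1N\le a_1:=\frac{c\,\delta^2}{(1+m)^4}.
\]
Then $\Dc(m,t,s)$ is invertible for every $(t,s)\in P$.
\end{theorem}

The proof is given in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:sf}
Under the same assumptions $\lh_{\pm1}$ are invertible, and
\[
\sfl[D-m\kappa_t\gamma]=\sfl[\lD-m\lk_t\gamma]\in K^1(I,\partial I)\cong\Z .
\]
\end{theorem}

\begin{proof}
On the side $s=0$ the combined operator is $h_t\oplus(-\lh_t)$. The endpoints of
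this side lie on $P$, so $\lh_{\pm1}$ are invertible. The rectangle is a homotopy
with fixed endpoints from this side to $P$. By (S1)--(S3) and
Theorem~\ref{thm:inv}, we get $\sfl[h_t]-\sfl[\lh_t]=0$.
\end{proof}

Let $\eta$ denote the signature of an invertible Hermitian matrix.

\begin{corollary}\label{cor:eta}
Under the same assumptions,
$\sfl[D-m\kappa_t\gamma]=-\frac12\eta(\lD-m\lk_1\gamma)$.
\end{corollary}

\begin{proof}
In finite dimensions $\sfl[\lh_t]=\frac12(\eta(\lh_{-1})-\eta(\lh_1))$. By
\eqref{eq:positive},
$\operatorname{Re}\ip{\gamma\phi}{(r\lD+m\gamma)\phi}\ge m\norm{\phi}^2$ for
$r\in[0,1]$, so $r\lD+m\gamma$ is invertible. Hence $\eta(\lh_{-1})=\eta(\gamma)$,
which is zero because $\gamma$ anticommutes with the unitary $\sigma_1$.
\end{proof}

\begin{remark}
The wording in \cite[Section 7.2]{APS} introduces $a_1$ before $m$, but the proof
there keeps $m$ fixed, and $a_1$ must in general depend on $m$. Indeed, fix $a$,
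suppose that $|\kappa|=1$ at all lattice points, and take $m>\norm{\lD}$. Then
$r\lD-m\lk_{\pm1}\gamma$ is invertible for $r\in[0,1]$, and
$\eta(\lk_{\pm1}\gamma)=0$. So the lattice spectral flow vanishes, whatever the APS
index is.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:inv}}\label{sec:proof}

Fix $(t,s)\in P$ and $a\le a_0$, and write $h=h_t$ and $\lh=\lh_t$. The combined
operator is selfadjoint with compact resolvent, so it suffices to show that its
kernel is zero. Let $(\psi,\phi)\in L^2_1(E)\oplus\Gamma(\lE)$ satisfy
\begin{equation}\label{eq:kernel}
h\psi+s\iota\phi=0,\qquad \lh\phi=s\iota^*\psi ,
\end{equation}
and put $\Psi=(\psi,\iota\phi)$. By Lemma~\ref{lem:norm} and \eqref{eq:kernel},
\begin{equation}\label{eq:sizes}
\norm{\psi}+\norm{\phi}+\norm{\lh\phi}\le C\norm{\Psi}.
\end{equation}

Consider the selfadjoint operator
\[
L=\begin{pmatrix}h&s\\ s&-h\end{pmatrix}
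\quad\text{with domain }L^2_1(E)\oplus L^2_1(E).
\]
Since $s=1$ or $t=\pm1$, it satisfies
\begin{equation}\label{eq:L}
\norm{L(u,v)}^2=\norm{hu}^2+\norm{hv}^2+s^2\norm{(u,v)}^2\ge\delta^2\norm{(u,v)}^2 .
\end{equation}
Hence $L$ is invertible. Let $(\xi,\chi)=L^{-1}\Psi$. By \eqref{eq:L} we have
$\norm{h\chi}\le\norm{\Psi}$ and $\norm{\chi}\le\delta^{-1}\norm{\Psi}$, so that
\eqref{eq:garding} gives
\begin{equation}\label{eq:chi}
\norm{\chi}_1\le C(1+m)\,\delta^{-1}\norm{\Psi}.
\end{equation}

The vector $\Psi$ lies in the domain of $L$, and \eqref{eq:kernel} shows that
\[
L\Psi=\bigl(0,\ s(\psi-\iota\iota^*\psi)-(h\iota-\iota\lh)\phi\bigr).
\]
Therefore
\[
\norm{\Psi}^2=\ip{(\xi,\chi)}{L\Psi}
=s\ip{\chi-\iota\iota^*\chi}{\psi}-\ip{\chi}{(h\iota-\iota\lh)\phi}.
\]
We estimate the first term by Lemma~\ref{lem:poincare} and the second by
Proposition~\ref{prop:wall}. With \eqref{eq:sizes} and \eqref{eq:chi} this gives
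\[
\norm{\Psi}^2\le C\sqrt a\,(1+m)\norm{\chi}_1\norm{\Psi}
\le C_*\frac{\sqrt a\,(1+m)^2}{\delta}\,\norm{\Psi}^2 ,
\]
where $C_*$ is independent of $a$, $m$, $t$ and $s$. Take
$c=\min\{a_0,(2C_*)^{-2}\}$. Then $a_1\le a_0$, and for $a\le a_1$ we obtain
$\norm{\Psi}^2\le\frac12\norm{\Psi}^2$. Hence $\Psi=0$, and $(\psi,\phi)=0$ by
\eqref{eq:sizes}. \qed

\section{Application to the mod-two index}\label{sec:mod2}

The real case of \cite[Section 8]{APS} needs no further analysis. Let $E'$ be the
complexification of a Euclidean vector bundle with an orthogonal connection and
parallel real symmetric endomorphisms $\tau_j$ satisfying
$\{\tau_i,\tau_j\}=2\delta_{ij}$. Put
\[
D'=\sum_j\tau_j\nabla_j,\qquad
\lD'=\frac12\sum_j\tau_j(\lnabla_{\bm e_j}-\lnabla_{-\bm e_j})+W,
\]
\[
H_t=\begin{pmatrix}0&D'-m\kappa_t\\ (D')^*-m\kappa_t&0\end{pmatrix},\qquad
\lH_t=\begin{pmatrix}0&\lD'-m\lk_t\\ (\lD')^*-m\lk_t&0\end{pmatrix}.
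\]
Both operators are real and selfadjoint, and they anticommute with
$G=\operatorname{diag}(1,-1)$. Let $\Hc(m,t,s)$ be the combined operator formed from
$H_t$ and $\lH_t$.

For a path $A_t$ of such operators with grading $G$, let $\sfl_2[A_t]\in\Z_2$ be the
mod-two spectral flow \cite{CPS} of the real skewadjoint Fredholm operators
$GA_t(1+A_t^2)^{-1/2}$. It represents the class of the path in
$KO^0(I,\partial I)\cong\Z_2$. It has the properties (S1) and (S2) and is additive
under direct sums \cite[Sections 2 and 4]{CPS}. For $\lH_t$ it records whether
$\det(\lD'-m\lk_t)$ has opposite signs at $t=\pm1$ \cite{DSW}.

\begin{theorem}\label{thm:mod2}
Assume that $H_1$ is invertible, and define $\delta$ and $a_1$ as before, with $H_1$
in place of $h_1$. For $a\le a_1$, the operator $\Hc(m,t,s)$ is invertible on $P$,
the operators $\lH_{\pm1}$ are invertible, and
\[
\sfl_2[H_t]=\sfl_2[\lH_t]\in KO^0(I,\partial I).
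\]
\end{theorem}

\begin{proof}
The bundle $E=E'\oplus E'$ with
\[
\sigma_j=\begin{pmatrix}0&\tau_j\\-\tau_j&0\end{pmatrix},\qquad
\gamma=\begin{pmatrix}0&1\\1&0\end{pmatrix}
\]
satisfies the assumptions of Section~\ref{sec:continuum}. For these data $h_t=H_t$,
$\lh_t=\lH_t$ and $\Dc=\Hc$, so the invertibility statements are special cases of
Theorems~\ref{thm:inv} and~\ref{thm:sf}. On the whole rectangle $\Hc$ is real and
anticommutes with $G\oplus(-G)$. On the side $s=0$ we have
$(G\oplus(-G))\Hc=GH_t\oplus G\lH_t$. The homotopy in the proof of
Theorem~\ref{thm:sf} now gives $\sfl_2[H_t]+\sfl_2[\lH_t]=0$ in $\Z_2$.
\end{proof}

For a product collar and large mass, $\sfl_2[H_t]$ is identified with the mod-two
APS index in \cite{Mod2}.

\end{document}
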